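\documentclass{amsart}
\usepackage{amssymb,url,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Symm{\mathfrak{S}}
\newcommand\kk{\mathbf{k}}
\newcommand\DD{\mathcal{D}}
\newcommand\MM{\mathcal{M}}
\newcommand\FF{\mathcal{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}

\title{Equivariant log-concavity for Dunkl matching algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We disprove the conjecture of Grinberg, Kirillov and Shapiro that the
  Dunkl matching algebra of every graph is strongly equivariantly
  log-concave.  We also prove their conjecture for complete graphs, where
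  it is an inequality between Kronecker coefficients of two-row shapes.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

The {\it Dunkl matching algebra} of a finite simple graph $G$ was defined
by Grinberg, Kirillov and Shapiro \cite{GKS}.  Fix a field $\kk$ of
characteristic zero.  The {\it matching algebra} $\MM(G)$ is the
commutative $\kk$-algebra with a generator $u_{vw}=-u_{wv}$ for each edge
$\{v,w\}$, in which two generators multiply to zero whenever their edges
share a vertex.  It has a basis indexed by the matchings of $G$.  The
Dunkl matching algebra $\DD(G)=\bigoplus_k \DD_k(G)$ is the graded
subalgebra generated by the elements
$$
\theta_v:=\sum_{w \text{ adjacent to } v} u_{vw},
$$
one for each vertex $v$.  Its top degree is the size $\nu(G)$ of a largest
matching, and the automorphism group $\Aut(G)$ acts on it by permuting the
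$\theta_v$.

There is a more concrete model for these representations.  Take a variable
$x_v$ for each vertex, and attach to each matching $M$ the polynomial
$$
p_M:=\prod_{\{v,w\} \in M} (x_v-x_w),
$$
defined up to sign.  Let $P_k(G)$ be the span of the $p_M$ for all
matchings $M$ with $k$ edges.  Then $P_k(G)$ is dual to $\DD_k(G)$
\cite[\S 3]{GKS}, and the two are isomorphic as
$\Aut(G)$-representations; see Proposition~\ref{prop:model} below.

Equivariant log-concavity was introduced by Gedeon, Proudfoot and Young
\cite{GPY}; see also \cite{MMPR}.  Li \cite{Li} showed that the
permutation representations on the $k$-edge matchings of any graph have
this property in its strong form.  The corresponding statement for
$\DD(G)$ was left open.

\begin{conjecture*}[{\cite[Conjecture 6.3]{GKS}}]
For every finite simple graph $G$ and all $1 \leq i \leq j < \nu(G)$,
there is an $\Aut(G)$-equivariant injection
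\begin{equation}
\label{eq:conjecture}
\DD_{i-1}(G) \otimes \DD_{j+1}(G) \hookrightarrow
\DD_i(G) \otimes \DD_j(G).
\end{equation}
\end{conjecture*}

This holds for $i=1$, because multiplication maps
$\DD_1(G) \otimes \DD_j(G)$ onto $\DD_{j+1}(G)$.  We show that it is false
in general, even for $i=j$, and that it is true for complete graphs, the
case singled out in \cite[\S 6]{GKS}.  The two results are stated next,
each with an example.  Section~\ref{sec:constructions} proves the first and
Section~\ref{sec:kronecker} the second.  The purely numerical conjectures
\cite[Conjectures 6.1, 6.2]{GKS}, on log-concavity and
ultra-log-concavity of the dimensions of the $\DD_k(G)$, are not decided
here.

\subsection{Bipartite graphs}

An injection \eqref{eq:conjecture} exists exactly when no irreducible
representation has larger multiplicity on the left than on the right.  In
our counterexamples, some constituent of the left side is missing from the
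right side altogether.

\begin{theorem}
\label{thm:counterexample}
Let $i \leq j$ be integers with
$$
i \geq 6+\binom{j-i+2}{2}.
$$

Then there is a connected bipartite graph $G$ with $\nu(G)>j$, and an
irreducible $\Aut(G)$-representation that occurs in
$\DD_{i-1}(G) \otimes \DD_{j+1}(G)$ but not in
$\DD_i(G) \otimes \DD_j(G)$.
\end{theorem}

Thus \eqref{eq:conjecture} fails for some graph whenever $i=j \geq 7$, and
there are failures with every value of the difference $j-i$.

\begin{example*}
For $i=j=7$, the graph has $36$ vertices and $60$ edges.  One side of the
bipartition consists of eight vertices
$$
g,\ h,\ \alpha_1,\ \alpha_2,\ \beta_1,\ \beta_2,\ \gamma_1,\ \gamma_2.
$$
On the other side, each of the seven sets
$$
\{h,\alpha_1\},\ \{h,\alpha_2\},\quad
\{g,\beta_1\},\ \{g,\beta_2\},\quad
\{h,\gamma_1\},\ \{h,\gamma_2\},\quad
\{g,\gamma_1,\gamma_2\}
$$
is the neighborhood of exactly four vertices.  Here $\nu(G)=8$, and
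$\DD_6(G) \otimes \DD_8(G)$ does not embed equivariantly in any direct sum
of copies of $\DD_7(G) \otimes \DD_7(G)$.
\end{example*}

\subsection{Complete graphs}

Write $S^\lambda$ for the Specht module of the symmetric group $\Symm_n$
indexed by a partition $\lambda$ of $n$.  For the complete graph $K_n$ the
$p_M$ are Specht polynomials, so that
\begin{equation}
\label{eq:specht}
\DD_k(K_n) \cong P_k(K_n) \cong S^{(n-k,k)}
\qquad \text{ for } 0 \leq k \leq n/2;
\end{equation}
see \cite[Theorem 4.1]{GKS}.  The conjecture then becomes a statement about
the Kronecker product $*$ of Schur functions.

\begin{theorem}
\label{thm:complete}
Let $1 \leq i \leq j$ and $j+1 \leq n/2$.

Then the symmetric function
\begin{equation}
\label{eq:difference}
s_{(n-i,i)} * s_{(n-j,j)} - s_{(n-i+1,i-1)} * s_{(n-j-1,j+1)}
\end{equation}
is Schur-positive.  Equivalently, the conjecture holds for $G=K_n$.
\end{theorem}

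\begin{example*}
Let $n=6$ and $i=j=2$.  The two Kronecker products are
$$
\begin{aligned}
s_{42}*s_{42}&=s_6+s_{51}+2s_{42}+s_{411}+2s_{321}+s_{3111}+s_{222},\\
s_{51}*s_{33}&=s_{42}+s_{321}.
\end{aligned}
$$
By the Pieri rule, their difference is
$$
s_{222}+s_1 s_{311}+s_2 s_4.
$$
The difference always has an expression of this kind, although in general
some of its terms are negative; see Remark~\ref{rem:identity}.
\end{example*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the counterexamples}
\label{sec:constructions}

We begin with the equivariant form of the duality in
\cite[Theorem 3.2]{GKS}, repeating the short argument in order to keep
track of the group action.

\begin{proposition}
\label{prop:model}
For every graph $G$ and every $k$, the $\Aut(G)$-representations
$\DD_k(G)$ and $P_k(G)$ are isomorphic.
\end{proposition}

\begin{proof}
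Both are defined over $\QQ$, so we may take $\kk=\QQ$.  Let $R_k$ be the
span of the squarefree monomials $x^S=\prod_{v \in S} x_v$ of degree $k$,
with the invariant inner product that makes them orthonormal.  The linear
map
$$
\varphi: R_k \rightarrow \DD_k(G), \qquad
x^S \mapsto \prod_{v \in S} \theta_v,
$$
is equivariant, and it is surjective because $\theta_v^2=0$.

Orient the edges of a $k$-edge matching $M$, and use these orientations to
form both $u_M=\prod u_{vw}$ and $p_M=\prod(x_v-x_w)$.  The coefficient of
$u_M$ in $\varphi(x^S)$ equals the coefficient of $x^S$ in $p_M$.  Indeed,
both vanish unless $S$ contains one endpoint of each edge of $M$, and then
both are $(-1)^r$, where $r$ is the number of heads in $S$.  Hence
$\ker \varphi=P_k(G)^\perp$, and $\varphi$ restricts to an isomorphism on
$P_k(G)$.
\end{proof}

\subsection{The doubling construction}

Let $\Gamma$ be a bipartite graph with sides $E$ and $H$.  Call a subset
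$I \subseteq E$ {\it matchable} if there is an injection
$\mu: I \rightarrow H$ with $\mu(e)$ adjacent to $e$ for all $e$ in $I$.
Set
$$
\FF_p(\Gamma):=\{ I \subseteq E : |I|=p, \text{ and both } I
\text{ and } E \setminus I \text{ are matchable}\}.
$$

The {\it double} of $\Gamma$ is the bipartite graph $G$ obtained by
replacing each $e$ in $E$ with two vertices $e',e''$, both having the same
neighbors in $H$ as $e$.  The transposition $t_e=(e',e'')$ is an
automorphism of $G$.  Also, any automorphism $\sigma$ of $\Gamma$ that
preserves $E$ lifts to an automorphism of $G$, sending
$e' \mapsto \sigma(e)'$ and $e'' \mapsto \sigma(e)''$; we denote the lift
by $\sigma$ as well.  For $I \subseteq E$, define
$$
y_I:=\prod_{e \in I} (x_{e'}-x_{e''}).
$$

\begin{proposition}
\label{prop:doubling}
Let $G$ be the double of $\Gamma$, and let $p+q=|E|$.

Then the subspace of $P_p(G) \otimes P_q(G)$ on which every $t_e$ acts by
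$-1$ has as a basis the tensors
$$
v_I:=y_I \otimes y_{E \setminus I} \qquad \text{ for } I \in \FF_p(\Gamma).
$$
A lifted automorphism $\sigma$ sends $v_I$ to $v_{\sigma(I)}$.
\end{proposition}

\begin{proof}
The $t_e$ are commuting involutions, so
$P_p(G)=\bigoplus_{I \subseteq E} P_p[I]$, where $P_p[I]$ is the subspace
on which $t_e$ acts by $-1$ for $e \in I$ and by $+1$ for $e \notin I$.
The subspace in the statement is therefore
\begin{equation}
\label{eq:eigenspace}
\bigoplus_{I \subseteq E} P_p[I] \otimes P_q[E \setminus I].
\end{equation}
Every polynomial in $P_p[I]$ is divisible by $y_I$.  Hence a nonzero
summand in \eqref{eq:eigenspace} must have $|I| \leq p$ and
$|E \setminus I| \leq q$.  Since $p+q=|E|$, both are equalities, and the
summand is spanned by $v_I$.

It remains to check that when $|I|=p$, the polynomial $y_I$ lies in
$P_p(G)$ if and only if $I$ is matchable.  If $\mu$ matches $I$ into $H$,
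then expanding
$$
y_I=\prod_{e \in I}
\bigl( (x_{e'}-x_{\mu(e)})-(x_{e''}-x_{\mu(e)}) \bigr)
$$
writes $y_I$ as a signed sum of polynomials $p_M$.  Conversely, suppose
that $y_I$ lies in $P_p(G)$.  Then its monomial $\prod_{e \in I} x_{e'}$
occurs in some $p_M$.  The matching $M$ covers $e'$ for every $e$ in $I$,
and so gives a matching of $I$ into $H$.

The last assertion holds because $\sigma(y_I)=y_{\sigma(I)}$.
\end{proof}

\subsection{Forcing an unbalanced partition}
\label{subsec:forcing}

We next build a graph $\Gamma$ in which certain sign conditions can be met
only if $I$ and $E \setminus I$ have different sizes.

Fix integers $m \geq 2$ and $\ell \geq 0$.  The side $E$ of the graph
$\Gamma_{m,\ell}$ is the disjoint union of the {\it blocks} in the table
below.  All elements of a block have the same neighbors, and the side $H$
consists of the distinct symbols in the last column.
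$$
\begin{array}{ll|c|l}
\text{block} & & \text{size} & \text{neighbors} \\ \hline
A_r & (r=1,2) & 2 & h,\ \alpha_r \\
B_r & (1 \leq r \leq m) & m & g,\ \beta_{r,1},\ldots,\beta_{r,m-1} \\
C_r & (r=1,2) & 2 & h,\ \gamma_r \\
D_0 & & 2 & g,\ \gamma_1,\ \gamma_2 \\
D_r & (1 \leq r \leq \ell) & 2 & h,\ \delta_r
\end{array}
$$
This graph is connected, since every block is adjacent to $g$ or $h$, and
there is a path from $g$ to $h$ through $D_0$, $\gamma_1$ and $C_1$.
Setting
$$
p_0:=5+\ell+\binom{m}{2},
$$
one has $|E|=m^2+2\ell+10=2p_0+m$.

Number the elements within each block.  Call two distinct blocks {\it alike}
if both are $A$-blocks, both are $B$-blocks, or both are $C$-blocks.  Let
$\Sigma$ be the following set of involutions, each given a sign
$\varepsilon(\sigma)$.
\begin{enumerate}
\item[(i)]
The transpositions of two elements within one block $A_r$, $B_r$ or $C_r$.
These have sign $+1$.
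\item[(ii)]
The transpositions of the two elements of a block $D_r$, for
$0 \leq r \leq \ell$.  These have sign $-1$.
\item[(iii)]
For each pair of alike blocks, the involution that exchanges the two blocks,
respecting their numberings, and exchanges their corresponding neighbors
$\alpha$, $\beta$ or $\gamma$.  These have sign $-1$.
\end{enumerate}
Each of them is an automorphism of $\Gamma_{m,\ell}$.  For the exchange of
$C_1$ and $C_2$, this uses the fact that $D_0$ is adjacent to both
$\gamma_1$ and $\gamma_2$.

\begin{proposition}
\label{prop:forcing}
Consider functions $f:\FF_p(\Gamma_{m,\ell}) \rightarrow \kk$ satisfying
\begin{equation}
\label{eq:signs}
f(\sigma(I))=\varepsilon(\sigma) f(I)
\qquad \text{ for all } \sigma \in \Sigma
\text{ and all } I \in \FF_p(\Gamma_{m,\ell}).
\end{equation}
\begin{enumerate}
\item[(a)] If $p \notin \{p_0,p_0+m\}$, then every such function is zero.
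\item[(b)] If $p=p_0$, then there is a nonzero such function.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), suppose that $f(I) \neq 0$, and call $I$ and $E \setminus I$ the two
{\it parts}.  We first record two consequences of \eqref{eq:signs}.
\begin{enumerate}
\item[$\bullet$]
Each part contains exactly one element of each $D_r$.  Otherwise an
involution of type (ii) would fix $I$, giving $f(I)=-f(I)$.
\item[$\bullet$]
Each part meets any two alike blocks in different numbers of elements.
Otherwise, let $\sigma$ be the involution of type (iii) for these blocks.
Then $\sigma(I)$ can also be reached from $I$ by involutions of type (i),
giving $f(I)=f(\sigma(I))=-f(I)$.
\end{enumerate}

Call a block {\it whole} if it lies within one part.  By the second
observation, at least one of $A_1,A_2$ is whole, and at least one of
$C_1,C_2$ is whole.  A whole $A$-block or $C$-block has to be matched to
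both of its neighbors, one of which is $h$.  Each part is matchable, so it
contains at most one of these four blocks.  It follows that exactly one
$A$-block and exactly one $C$-block are whole, and that they lie in
different parts.

Let $J$ be the part containing the whole $C$-block.  Then
$$
|J \cap (A_1 \cup A_2)|=1
\qquad \text{ and } \qquad
|J \cap (C_1 \cup C_2)|=3.
$$
In a matching of $J$, the three elements of $C_1 \cup C_2$ occupy $h$,
$\gamma_1$ and $\gamma_2$.  The element of $J \cap D_0$ must therefore be
matched to $g$.  This leaves only $m-1$ neighbors for each block $B_r$, so
$|J \cap B_r| \leq m-1$.  The $m$ numbers $|J \cap B_r|$ are distinct, and
hence are $0,1,\ldots,m-1$ in some order.  Altogether
$$
|J|=1+3+(\ell+1)+\binom{m}{2}=p_0.
$$
Since $I$ is either $J$ or its complement, $p$ is $p_0$ or $p_0+m$.

For (b), write $D_r=\{d_{r,1},d_{r,2}\}$ and define
$$
f(I):=\prod_{(X,Y)} \bigl( |I \cap X|-|I \cap Y| \bigr)
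\prod_{r=0}^{\ell}
\bigl( |I \cap \{d_{r,1}\}|-|I \cap \{d_{r,2}\}| \bigr),
$$
where $(X,Y)$ runs over the pairs of alike blocks in which $X$ has the
smaller subscript.  The first product is a product of three Vandermonde
determinants, and it follows that $f$ satisfies \eqref{eq:signs}.

Choose $J \subseteq E$ meeting the blocks in the numbers shown below.  The
table also exhibits matchings of $J$ and of its complement.
$$
\begin{array}{l|c|l|c|l}
\text{block} & \text{in } J & \text{matched into}
 & \text{in } E \setminus J & \text{matched into} \\ \hline
A_1 & 0 & & 2 & h,\ \alpha_1 \\
A_2 & 1 & \alpha_2 & 1 & \alpha_2 \\
B_1 & 0 & & m & g,\ \beta_{1,1},\ldots,\beta_{1,m-1} \\
B_r \ (r \geq 2) & r-1 & \beta_{r,1},\ldots,\beta_{r,m-1}
 & m-r+1 & \beta_{r,1},\ldots,\beta_{r,m-1} \\
C_1 & 2 & h,\ \gamma_1 & 0 & \\
C_2 & 1 & \gamma_2 & 1 & \gamma_2 \\
D_0 & 1 & g & 1 & \gamma_1 \\
D_r \ (r \geq 1) & 1 & \delta_r & 1 & \delta_r
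\end{array}
$$
Thus $J$ lies in $\FF_{p_0}(\Gamma_{m,\ell})$, and every factor of $f(J)$ is
nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Take
$$
m:=j-i+2 \geq 2, \qquad \ell:=i-6-\binom{m}{2} \geq 0,
$$
so that $p_0=i-1$, $p_0+m=j+1$ and $|E|=i+j$.  Let $G$ be the double of
$\Gamma_{m,\ell}$, which is connected and bipartite.  For an
$\Aut(G)$-representation $U$, set
$$
U^\varepsilon:=\{ w \in U : t_e w=-w \text{ for } e \in E, \text{ and }
\sigma w=\varepsilon(\sigma) w \text{ for } \sigma \in \Sigma\}.
$$
The dimension of $U^\varepsilon$ depends only on the isomorphism class of
$U$, and is additive over direct sums.

When $p+q=i+j$, Proposition~\ref{prop:doubling} shows that
$(P_p(G) \otimes P_q(G))^\varepsilon$ consists of the sums $\sum_I f(I) v_I$
over $\FF_p(\Gamma_{m,\ell})$ in which $f$ satisfies \eqref{eq:signs}.
Since $i$ is neither $i-1$ nor $j+1$, Propositions~\ref{prop:model}
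and~\ref{prop:forcing} give
$$
\bigl(\DD_{i-1}(G) \otimes \DD_{j+1}(G)\bigr)^\varepsilon \neq 0,
\qquad
\bigl(\DD_i(G) \otimes \DD_j(G)\bigr)^\varepsilon = 0.
$$
The first statement implies $\nu(G) \geq j+1$.  By complete reducibility, it
also provides an irreducible constituent $U$ of
$\DD_{i-1}(G) \otimes \DD_{j+1}(G)$ with $U^\varepsilon \neq 0$.  By the
second statement, $U$ does not occur in $\DD_i(G) \otimes \DD_j(G)$.
\end{proof}

The $36$-vertex graph of the introduction is the double of $\Gamma_{2,0}$.

\begin{remark}
Li's theorem \cite{Li} builds on Krattenthaler's injection
\cite{Krattenthaler}, which superimposes two matchings and exchanges their
edges along an alternating path.  That operation depends on the edges of the
two matchings.  By contrast, the polynomial $y_I$ is the same for every
matching of $I$ into $H$.  An automorphism can therefore fix $v_I$ without
fixing a given pair of matchings that produces it, and the proof of
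Proposition~\ref{prop:forcing} exploits the stabilizers of the sets $I$
themselves.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two-row Kronecker products}
\label{sec:kronecker}

For a partition $\lambda$ of $n$ and integers $0 \leq p,q \leq n/2$, let
$g_\lambda(p,q)$ be the multiplicity of $S^\lambda$ in
$S^{(n-p,p)} \otimes S^{(n-q,q)}$.  Formulas for these numbers were given by
Remmel and Whitehead \cite{RemmelWhitehead} and by Rosas \cite{Rosas}.  As
in \cite{Rosas}, we start from the identity
\begin{equation}
\label{eq:schur-weyl}
s_\lambda(1,v,u,uv)=\sum_{0 \leq p,q \leq n/2}
g_\lambda(p,q)\, s_{(n-p,p)}(1,u)\, s_{(n-q,q)}(1,v),
\end{equation}
which expresses Schur--Weyl duality on $(\CC^2 \otimes \CC^2)^{\otimes n}$;
see \cite[Chap.~I, (7.9)]{Macdonald}.  In particular, $g_\lambda(p,q)=0$ if
$\lambda$ has more than four parts.

Given $\lambda=(\lambda_1,\lambda_2,\lambda_3,\lambda_4)$, with zero parts
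allowed, define three disjoint intervals of integers
$$
L_1:=[\lambda_2+2,\,\lambda_1+2], \qquad
L_2:=[\lambda_3+1,\,\lambda_2+1], \qquad
L_3:=[\lambda_4,\,\lambda_3].
$$
For a triple of integers, set $\chi_\lambda(a,b,c):=\sgn(w)$ if $(a,b,c)$
lies in $L_{w(1)} \times L_{w(2)} \times L_{w(3)}$ for some $w$ in $\Symm_3$,
and set $\chi_\lambda(a,b,c):=0$ otherwise.

\begin{proposition}
\label{prop:signed-sum}
Let $\lambda$ be a partition of $n$ with at most four parts, and let $i,j$ be
as in Theorem~\ref{thm:complete}.

Then
$$
g_\lambda(i,j)-g_\lambda(i-1,j+1)=\sum_{d \in \ZZ} \chi_\lambda(a_d,b_d,c_d),
$$
where $(a_d,b_d,c_d):=(n-i-j+2+d,\ j+1-d,\ i-d)$.
\end{proposition}

\begin{proof}
For $p \leq n/2$ one has $(1-u)s_{(n-p,p)}(1,u)=u^p-u^{n-p+1}$, and the
second exponent exceeds $n/2$.  So by \eqref{eq:schur-weyl}, the number
$g_\lambda(p,q)$ is the coefficient of $u^p v^q$ in
$(1-u)(1-v)s_\lambda(1,v,u,uv)$.  The desired difference is therefore the
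coefficient of $u^i v^{j+1}$ in
\begin{equation}
\label{eq:vandermonde}
(1-v)(1-u)(v-u)\, s_\lambda(1,v,u,uv).
\end{equation}

The branching rule for Schur functions \cite[Chap.~I, \S 5]{Macdonald} gives
$$
s_\lambda(1,v,u,uv)=\sum_{\mu} (uv)^{n-|\mu|} s_\mu(1,v,u),
$$
summed over all $\mu$ with
$\lambda_1 \geq \mu_1 \geq \lambda_2 \geq \mu_2 \geq \lambda_3 \geq \mu_3
\geq \lambda_4$.  These inequalities say that $(\mu_1+2,\mu_2+1,\mu_3)$ lies
in $L_1 \times L_2 \times L_3$.  The first three factors of
\eqref{eq:vandermonde} form the Vandermonde determinant in $1,v,u$.  Writing
each $s_\mu(1,v,u)$ as a quotient of alternants thus turns
\eqref{eq:vandermonde} into
$$
\sum_{(a,b,c) \in \ZZ^3} \chi_\lambda(a,b,c)\, (uv)^{n+3-a-b-c}\, v^b u^c.
$$
Put $d=n+3-a-b-c$.  The monomial indexed by $(a,b,c)$ equals $u^i v^{j+1}$
exactly when $b=j+1-d$ and $c=i-d$, that is, when $(a,b,c)=(a_d,b_d,c_d)$.
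\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
We must show that the sum in Proposition~\ref{prop:signed-sum} is
nonnegative.  We do so by injecting its negative terms into its positive
terms.

Since $i \leq j$, one always has $b_d>c_d$.  Only one odd permutation is
compatible with this inequality, so a term $(a,b,c)=(a_d,b_d,c_d)$ is
negative exactly when
$$
a \in L_2, \qquad b \in L_1, \qquad c \in L_3.
$$
For such a term let $d':=d+b-a$, so that
$$
(a_{d'},b_{d'},c_{d'})=(b,\ a,\ a+c-b).
$$
The assignment $d \mapsto d'$ is injective, because $a_{d'}=b_d$ determines
$d$.  The term indexed by $d'$ is positive provided that $a+c-b$ lies in
$L_3$.

The upper bound is immediate: $a<b$ gives $a+c-b<c \leq \lambda_3$.  For the
lower bound, note that
$$
n-j+2=a+c \leq \lambda_2+\lambda_3+1.
$$
As $\lambda$ has size $n$, this gives $\lambda_1+\lambda_4 \leq j-1$.  Using
$b \leq \lambda_1+2$ and $2j<n$, we conclude that
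$$
a+c-b \ \geq\ n-j-\lambda_1 \ \geq\ n-2j+1+\lambda_4 \ \geq\ \lambda_4.
$$
Hence \eqref{eq:difference} is Schur-positive.  By \eqref{eq:specht}, this is
equivalent to the existence of the injection \eqref{eq:conjecture} for $K_n$.
\end{proof}

\begin{remark}
\label{rem:identity}
By the Pieri rule, Proposition~\ref{prop:signed-sum} says that
\eqref{eq:difference} equals
$$
\sum_{d=0}^{i} s_{(d)}\, s_{(n-i-j+d,\ j-d,\ i-d)},
$$
where a Schur function whose index is not a partition is interpreted by the
Jacobi--Trudi determinant.  Negative terms do occur.  For $(n,i,j)=(12,4,5)$,
the term $d=0$ is $s_{(3,5,4)}=-s_{(4,4,4)}$, and it cancels against a
constituent of the next term $s_{(1)} s_{(4,4,3)}$.
\end{remark}

\begin{remark}
If the complement of an $n$-vertex graph $G$ is a matching, then
$P_k(G)=P_k(K_n)$ for all $k \leq \nu(G)$, as shown in \cite{GKS}.
Restricting Theorem~\ref{thm:complete} from $\Symm_n$ to $\Aut(G)$ proves the
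conjecture for these graphs as well.
\end{remark}

\end{document}
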